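\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\aut}{\mathcal{P}}
\newcommand{\autq}{\mathcal{Q}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Inherently Uncomputable Resolvers]{History-Deterministic Context-Free Languages Can Be Inherently Uncomputable to Resolve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pushdown automaton is history-deterministic if a resolver can pick its transitions while the input is being read. We determine how much computing power resolvers need when one is free to choose the automaton for a given language.

We construct a history-deterministic context-free language for which \emph{no} pushdown automaton has a computable resolver. More generally, for any two disjoint computably enumerable sets there is a language that is exactly as hard to resolve as these sets are to separate. We prove a matching upper bound: the Turing degrees that can resolve every history-deterministic context-free language are precisely the PA degrees.

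We then show that pushdown transducers resolve the same languages as Turing machines do. Hence they do not resolve all history-deterministic context-free languages.

Finally, we give a history-deterministic pushdown automaton that recognises a deterministic context-free language but has no finite-state resolver, even one with regular access to the stack.
\end{abstract}

\maketitle

\section{Introduction}

History-determinism~\cite{HP06,Col09} is meant to capture the nondeterminism that can be resolved online. An automaton is history-deterministic (HD) if it has a \emph{resolver}: a function that picks each transition from the past and the next letter, and that builds an accepting run whenever one exists. For pushdown automata (PDA), the notion was introduced by Lehtinen and Zimmermann~\cite{LZ22} over infinite words and by Guha, Jecker, Lehtinen, and Zimmermann~\cite{GJLZ24} over finite words. The resulting class HD-CFL lies strictly between the deterministic context-free languages (DCFL) and the context-free languages, and games with winning conditions in this class are decidable.

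The definition asks only that a resolver exists. For finite automata this is harmless, since a finite-state resolver then exists as well. For PDA, it has been unclear what kind of machine can do the resolving. Guha et al.\ exhibit an HD-PDA that no pushdown transducer resolves, and they leave the following questions open~\cite[Section~11]{GJLZ24}.
\begin{enumerate}
\item Is there any upper bound on the complexity of resolvers? Can they always be chosen computable?
\item Does every language in HD-CFL have \emph{some} automaton that a pushdown transducer resolves?
\item If an HD-PDA recognises a language in DCFL, must it have a finite-state resolver with regular access to the stack?
\end{enumerate}

The second question concerns the class itself. A hard choice in one automaton may be an accident of its design: another automaton might postpone that choice or avoid it. A positive answer would describe HD-CFL by finite machines, with no mention of arbitrary functions.

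Our main result rules out every description by effective resolvers. There is a language in HD-CFL such that no PDA recognising it has a computable resolver. In fact, for disjoint computably enumerable (c.e.) sets $A_0$ and $A_1$, we build a language $L(A_0,A_1)$ such that every resolver of every PDA for it computes a set separating $A_0$ from $A_1$. Conversely, every separating set computes a resolver for one fixed PDA.

The idea is to force an early commitment. After reading a number $x$, the automaton meets a factor $a^ib^jc^k$, on which one stack can test $i=j$ or $j=k$, but not both. The input then continues with an alleged computation of a counter machine on $x$, whose outcome says which test was needed. If the computation is faulty, the automaton can exploit the fault and neither test matters. The correct test thus depends on $x$ alone, which makes the language history-deterministic. On the other hand, a pumping argument reads the chosen test off the run of an arbitrary PDA, before the computation has been seen.

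This lower bound is optimal. Every language in HD-CFL has an automaton that can be resolved with the help of any PA degree, that is, any degree of a complete extension of Peano arithmetic. No other degree suffices for the whole class.

We also identify the languages with pushdown resolvers. By cooperating with the automaton it controls, a pushdown transducer can simulate every computable resolver. Writing $\mathrm{HD}_{\mathrm{pd}}$ and $\mathrm{HD}_{\mathrm{comp}}$ for the languages of PDA with pushdown and computable resolvers, we obtain
\[
\text{DCFL}\;\subsetneq\;\mathrm{HD}_{\mathrm{pd}}\;=\;\mathrm{HD}_{\mathrm{comp}}\;\subsetneq\;\text{HD-CFL},
\]
where the first strict inclusion is from~\cite{GJLZ24}. In particular, a negative answer to the second question has to go through uncomputability.

Lastly, we answer the third question negatively. Our automaton gradually builds two copies of the same number, and its resolver must keep comparing them, although the language can be recognised with no such comparison.

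\paragraph{Structure of the paper}
Section~\ref{sec:prel} fixes notation. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:pd} treats pushdown resolvers, and Section~\ref{sec:dcfl} treats automata for deterministic languages. Section~\ref{sec:conc} lists what remains open.

\paragraph*{Related work}
The closest earlier results are the HD-PDA without pushdown resolvers in~\cite{LZ22} and~\cite[Section~10]{GJLZ24}. Each is a statement about one automaton. Prakash and Thejaswini~\cite{PT23} prove that HD one-counter nets have eventually periodic resolvers, and restate the computability question for PDA. Randomised resolvers for automata on infinite words are studied in~\cite{HPT25}.

Two of our ingredients are adapted from elsewhere. Letting a fault in a counter computation increase the value of some run is the method behind undecidability proofs for tropical weighted automata; see~\cite{ABK22,ACMP18}, which follow Krob's theorem~\cite{Kro94}. The conflict between $i=j$ and $j=k$ is the classical source of inherent ambiguity~\cite{Mau69}, and our pumping lemma is Ogden's~\cite{Ogd68}, stated for runs. Using unary thresholds to make the options of an automaton comparable goes back to the language $\{a^i\$a^j\$b^k\$\mid k\le\max(i,j)\}$ of~\cite{GJLZ24}.

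\section{Preliminaries}\label{sec:prel}

For a condition $C$, we let $[C]$ be $1$ if $C$ holds and $0$ otherwise.

\subsection{Pushdown automata and resolvers}

We use the model of~\cite{GJLZ24}. A PDA $\aut=(Q,\Sigma,\Gamma,q_I,\Delta,F)$ has stack contents in $\bot\Gamma^*$, with the top on the right. A transition $(p,X,a,q,\gamma)$, where $a\in\Sigma\cup\{\epsilon\}$ and $|\gamma|\le2$, reads $a$, changes the state from $p$ to $q$, and replaces the top symbol $X$ by $\gamma$. The bottom symbol $\bot$ is never removed or duplicated. A \emph{run} is a sequence of transitions executable from $(q_I,\bot)$. It is \emph{accepting} if it ends in a state of $F$, and $L(\aut)$ is the set of words read by accepting runs. A \emph{move} on a letter $a$ is a sequence of $\epsilon$-transitions followed by one transition reading $a$.

A partial function $r\colon\Delta^*\times\Sigma\to\Delta$ induces runs $\rho_r(w)$ as follows. The run $\rho_r(\epsilon)$ is empty. To obtain $\rho_r(wa)$, start with $\rho=\rho_r(w)$ and repeatedly append $r(\rho,a)$ to $\rho$ until an executable move on $a$ has been appended. If this never happens, then $\rho_r(wa)$ is undefined. We call $r$ a \emph{resolver} if $\rho_r(w)$ is defined and accepting for every $w\in L(\aut)$. An \emph{HD-PDA} is a PDA that has a resolver, and HD-CFL is the class of their languages.

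Allowing partial functions only strengthens our lower bounds. The resolvers that we construct can be taken to be total.

Two restricted kinds of resolver, both from~\cite{GJLZ24}, will be relevant.
\begin{itemize}
\item A \emph{pushdown resolver} is given by a deterministic PDA (DPDA), called the transducer, which reads the transitions taken so far and then performs all available $\epsilon$-transitions. The next transition of $\aut$ is a function of the state of the transducer, the state and top stack symbol of $\aut$, and the next letter.
\item A \emph{regular resolver}, or finite-state resolver with regular stack access, is given by two deterministic finite automata (DFA). One reads the transitions taken so far, and the other reads the current stack from the bottom up. The next transition is a function of their states, the state of $\aut$, and the next letter.
\end{itemize}

\subsection{Separators and PA degrees}

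A \emph{separator} of disjoint sets $A_0,A_1\subseteq\nats$ is a set $S$ with $A_1\subseteq S$ and $S\cap A_0=\emptyset$. Let $(\varphi_x)_{x\in\nats}$ be a standard enumeration of the partial computable functions, and let $D_s=\{x\mid\varphi_x(x)=s\}$ for $s\in\{0,1\}$. These are disjoint c.e.\ sets with no computable separator.

We use the following classical facts; see~\cite{JS72} and the survey~\cite{DDS10}.

\begin{thm}\label{thm:pa}
For a Turing degree $\mathbf d$, the following are equivalent.
\begin{enumerate}
\item $\mathbf d$ is a PA degree.
\item $\mathbf d$ computes a separator of $D_0$ and $D_1$.
\item $\mathbf d$ computes an infinite path through every infinite finitely branching tree in which the full list of children of a node is computable.
\end{enumerate}
Moreover, some PA degree is low, and for every uncomputable set $B$ some PA degree does not compute $B$.
\end{thm}

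\section{Inherently Uncomputable Resolvers}\label{sec:lower}

This section proves the main result.

\begin{thm}\label{thm:main}
Let $A_0,A_1\subseteq\nats$ be disjoint nonempty c.e.\ sets. There is a language $L=L(A_0,A_1)$ with the following properties.
\begin{enumerate}
\item There is a PDA for $L$ such that every separator of $A_0$ and $A_1$ computes a resolver for it. In particular, $L$ is in HD-CFL.
\item Every resolver of every PDA recognising $L$ computes a separator of $A_0$ and $A_1$.
\end{enumerate}
Hence $L(D_0,D_1)$ is in HD-CFL, but no PDA recognising it has a computable resolver.
\end{thm}

We first define $L$. The two items are then Lemma~\ref{lem:hd} and Lemma~\ref{lem:separate}.

\subsection{The language}

Fix a deterministic counter machine~\cite{Min67} with two halting states $f_0$ and $f_1$ and the following behaviour: started with $x$ in counter~$1$ and zero in all other counters, it reaches $f_s$ if and only if $x\in A_s$. We view its program as a graph with edge set $E$. The halting states have no outgoing edges. Every other state has either one outgoing edge, labelled $\inc_m$ for some counter $m$, or two, labelled $\dec_m$ and $\zero_m$ for the same $m$. A $\dec_m$-edge may be taken when counter $m$ is positive, and a $\zero_m$-edge when it is zero.

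Let $U_s\subseteq E^*$ be the regular set of all paths from the initial state to $f_s$, regardless of the counter values. The sets $U_0$ and $U_1$ are disjoint and nonempty.

We write the input of the machine in unary, using a letter $d$ that counts as an $\inc_1$. For $v\in(E\cup\{d\})^*$, let $\val_m(v)$ be the number of increments minus the number of decrements of counter $m$ in $v$. The \emph{error} $\err(v)$ is the largest of the following numbers:
\begin{itemize}
\item $0$;
\item $-\val_m(v')$, for a counter $m$ and a prefix $v'$ of $v$;
\item $\val_m(v')$, for a counter $m$ and a prefix $v'$ of $v$ that ends in a $\zero_m$-edge.
\end{itemize}

\begin{lem}\label{lem:err}\hfill
\begin{enumerate}
\item We have $x\in A_s$ if and only if $\err(d^xu)=0$ for some $u\in U_s$.
\item If $\err(v)=0$ and $\tilde v$ is obtained by deleting $\delta$ letters from $v$, then $\err(\tilde v)\le\delta$.
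\end{enumerate}
\end{lem}

\begin{proof}
Error zero means that no counter becomes negative and that every zero test is correct. So a path $u\in U_s$ has $\err(d^xu)=0$ exactly when it is the computation of the machine on $x$. This proves the first item.

For the second, every nonempty prefix of $\tilde v$ arises, by deleting at most $\delta$ letters, from a prefix of $v$ with the same last letter. Each deletion changes $\val_m$ by at most one.
\end{proof}

The alphabet of $L$ is $E\cup\{a,b,c,d,z,\#\}$. The language consists of the words
\[
d^x\;\#\;a^ib^jc^k\;\#\;u\;\#\;z^\ell
\]
such that $u\in U_s$ for some $s\in\{0,1\}$ and
\begin{equation}\label{eq:L}
\ell\;\le\;2(x+|u|)+\max\{\err(d^xu),\,t_s\},
\qquad\text{where } t_0=[i=j]\text{ and }t_1=[j=k].
\end{equation}
We call the four factors delimited by $\#$ the \emph{fields} of the word.

\subsection{An automaton for the language}

\begin{lem}\label{lem:hd}
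There is a PDA $\aut$ recognising $L$ such that every separator of $A_0$ and $A_1$ computes a resolver for $\aut$.
\end{lem}

\begin{proof}
The automaton checks the format of its input in the finite control and handles the four fields as follows.
\begin{enumerate}
\item It pushes $d^x$. On the first $\#$, it chooses a bit $s'$.
\item It computes $t_{s'}$ deterministically, with auxiliary symbols on top of the stack. It stores the result in its state and removes the remaining auxiliary symbols.
\item It pushes $u$ and finds the $s$ with $u\in U_s$. The stack now holds $v=d^xu$. Let $g=t_s$ if $s'=s$, and $g=0$ otherwise.
\item It pops $v$ while reading the letters $z$. All states of this phase are final, including the one entered on the third $\#$. By default, each popped symbol pays for two letters $z$, and $g$ further letters may be read at the bottom of the stack.

At most once, before popping a symbol, the automaton may \emph{complain} by choosing a counter $m$ and a sign $\sigma\in\{-1,+1\}$. The sign $+1$ is allowed only if the top symbol is a $\zero_m$-edge. From then on, each symbol $X$ pays for $2+\sigma\cdot\val_m(X)\in\{1,2,3\}$ letters, and no further letter may be read at the bottom.
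\end{enumerate}

Without a complaint, up to $2|v|+g$ letters $z$ can be read. With a complaint made when the stack holds the prefix $v'$ of $v$, the bound is $2|v|+\sigma\cdot\val_m(v')$. So, after the choice of $s'$, the word can be accepted if and only if
\begin{equation}\label{eq:budget}
\ell\le 2|v|+\max\{\err(v),g\}.
\end{equation}
Since $g\le t_s$, with equality when $s'=s$, we have $L(\aut)=L$.

Now let $S$ be a separator. The resolver chooses $s'=[x\in S]$. On entering the last phase it knows $v$. It computes an option attaining the bound in~\eqref{eq:budget}, and follows that option for as long as letters $z$ arrive.

It remains to see that the bounds in~\eqref{eq:L} and~\eqref{eq:budget} agree. If $\err(v)\ge1$, both equal $2|v|+\err(v)$. If $\err(v)=0$, then $x\in A_s$ by Lemma~\ref{lem:err}. Hence $s'=s$ and $g=t_s$.
\end{proof}

\subsection{Every resolver separates}

For the rest of this section, let $\autq$ be an arbitrary PDA recognising $L$.

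For the purpose of pumping, we add to $\autq$ a state $q_{\mathrm{end}}$, which can be entered by an $\epsilon$-transition from every final state. In $q_{\mathrm{end}}$, any symbol, including $\bot$, can be popped by an $\epsilon$-transition, and nothing else is possible.

A \emph{frame} of \emph{type} $(p,X,q)$ is a sequence of transitions that leads from state $p$, with the stack consisting of $X$ alone, to state $q$ with the empty stack. It can be executed on top of any stack. A frame consists of its first transition followed by zero, one, or two frames, its \emph{children}, one for each symbol written by that transition. Every accepting run of $\autq$ extends by $\epsilon$-transitions to a frame of type $(q_I,\bot,q_{\mathrm{end}})$. Conversely, every frame of this type reads a word of $L$.

A \emph{loop} in a run is a factor $\alpha\eta\beta$ such that $\eta$ and $\alpha\eta\beta$ are frames of the same type. Its \emph{sides} are $\alpha$ and $\beta$. To \emph{delete} the loop is to replace it by $\eta$, and to \emph{double} it is to replace it by $\alpha\alpha\eta\beta\beta$. Both operations yield a run, and neither changes the configuration reached after the factor.

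Let $T$ be the number of types, and put $N=2^T$.

\begin{lem}\label{lem:ogden}
If at least $N$ transitions of a frame are marked, then the frame contains a loop with a marked transition in one of its sides.
\end{lem}

\begin{proof}
Let $\phi_0$ be the frame. Let $\phi_{i+1}$ be a child of $\phi_i$ with the most marks, and continue until a frame $\phi_h$ without children is reached. Let $\omega_i$ be the number of marks in $\phi_i$, and let $\omega_{h+1}=0$. Then
\[
\omega_{i+1}\le\omega_i\qquad\text{and}\qquad\omega_i+1\le2(\omega_{i+1}+1).
\]
As $\omega_0\ge2^T$, more than $T$ indices $i$ satisfy $\omega_i>\omega_{i+1}$. Two of them, say $i<i'$, belong to frames of the same type. These frames form a loop, and $\omega_i>\omega_{i'}$.
\end{proof}

A \emph{$bc$-loop} is a loop whose left side reads a word in $b^+$ and whose right side reads a word in $c^+$. Such a loop is compatible with a test of $j=k$ and incompatible with a test of $i=j$.

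For $x\in\nats$, let
\[
p_x=d^x\,\#\,a^Nb^Nc^N\,\#.
\]
This is a prefix of a word in $L$, for instance of $p_xu\#$ for any $u\in U_0$. If $x\in A_s$, let $u_x\in U_s$ be the computation on $x$, let $n_x=x+|u_x|$, and put
\[
w_x=p_x\,u_x\,\#\,z^{2n_x+1}.
\]
Then $w_x\in L$, because $t_0=t_1=1$ for this word. Note that $p_x$ is computable from $x$, whereas we have no computable bound on the length of $w_x$.

\begin{lem}\label{lem:key}
Let $x\in A_s$, and let $\rho$ be an accepting run of $\autq$ on $w_x$. Let $\rho_0$ be the prefix of $\rho$ that ends with the transition reading the second $\#$. Then $\rho_0$ contains a $bc$-loop if and only if $s=1$.
\end{lem}

\begin{proof}
Write $n=n_x$.

First let $s=0$, and suppose that $\rho_0$ contains a $bc$-loop. Deleting it from $\rho$ gives an accepting run on a word that differs from $w_x$ only in its second field, which now has $i=N>j$. For this word, both the error and $t_0$ are zero. As it has $2n+1$ letters $z$, it violates~\eqref{eq:L}, a contradiction.

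Now let $s=1$. Extend $\rho$ to a frame and mark the $N$ transitions reading $b$. Lemma~\ref{lem:ogden} gives a loop one of whose sides reads a $b$. Let $w^-$ and $w^+$ be the words read after deleting and after doubling this loop. Both are in $L$. We determine what the sides read in four steps.

\emph{The sides read no $\#$.} Every word of $L$ contains exactly three such letters. Hence each side reads a factor of a single field, and for one side this is the second field.

\emph{The sides read no letter of $E\cup\{d\}$.} Suppose that they read $\delta\ge1$ such letters. Then the other side lies in the first or third field, so $w^-$ still has $2n+1$ letters $z$. By Lemma~\ref{lem:err}, the right-hand side of~\eqref{eq:L} for $w^-$ is at most
\[
2(n-\delta)+\max\{\delta,1\}=2n-\delta.
\]
This contradicts $w^-\in L$.

\emph{The sides read no $z$.} By the previous step, $w^+$ has the same first and third fields as $w_x$. So its error is zero, and~\eqref{eq:L} allows it at most $2n+1$ letters $z$.

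\emph{The loop is a $bc$-loop.} The word $w^+$ has error zero, its path is in $U_1$, and it has exactly $2n+1$ letters $z$. So~\eqref{eq:L} forces $j=k$ in $w^+$. Thus the two sides together read equally many letters $b$ and $c$, and at least one of each. Neither side reads two different letters, since the second field of $w^+$ is in $a^*b^*c^*$. Hence the left side reads a word in $b^+$ and the right side a word in $c^+$.

Finally, the right side reads a $c$ and no $\#$. It therefore ends before the second $\#$ is read, and the whole loop lies in $\rho_0$.
\end{proof}

\begin{lem}\label{lem:separate}
Every resolver $r$ for $\autq$ computes a separator of $A_0$ and $A_1$.
\end{lem}

\begin{proof}
Since $p_x$ is a prefix of a word in $L$, the run $\rho_r(p_x)$ is defined for every $x$, and it can be computed with finitely many calls to $r$. Let
\[
S=\{x\mid\rho_r(p_x)\text{ contains a }bc\text{-loop}\}.
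\]
Whether a given run contains a $bc$-loop can be checked in time polynomial in its length, so $r$ computes $S$. If $x\in A_s$, then $\rho_r(w_x)$ is accepting, and $\rho_r(p_x)$ is its prefix up to the second $\#$. By Lemma~\ref{lem:key}, $x\in S$ if and only if $s=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Time bounds and randomisation}

The same construction yields languages that can be resolved effectively, but only at an arbitrarily high cost.

\begin{cor}\label{cor:time}
For every computable $f\colon\nats\to\nats$, there is a language $L\in\mathrm{HD}_{\mathrm{comp}}$ with the following property. For no resolver $r$ of any PDA for $L$ can $\rho_r(w)$ be computed in $f(|w|)$ steps for all prefixes $w$ of words in $L$.
\end{cor}

\begin{proof}
We may assume that $f$ is nondecreasing and $f(n)\ge n$. By diagonalisation, there is a decidable set $A_1$ that no algorithm decides in $2^{f(2x)}$ steps for all large $x$. Let $A_0$ be its complement and $L=L(A_0,A_1)$. The only separator is $A_1$, so $L\in\mathrm{HD}_{\mathrm{comp}}$ by Lemma~\ref{lem:hd}.

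Suppose that some resolver met the time bound. The procedure of Lemma~\ref{lem:separate} would then decide $A_1$ in time polynomial in $f(x+3N+2)$. For large $x$, this is less than $2^{f(2x)}$.
\end{proof}

Randomness does not remove the obstruction. A \emph{randomised online algorithm} for a PDA is a probabilistic Turing machine that receives the input letter by letter and is meant to output a move after each letter.

\begin{cor}\label{cor:random}
No PDA for $L(D_0,D_1)$ has a randomised online algorithm that, on every word of the language, outputs an accepting run with probability at least $3/4$.
\end{cor}

\begin{proof}
Suppose there is one. On input $p_x$, it outputs a run on $p_x$ with probability at least $3/4$. Simulate it on more and more sequences of coin tosses, until such outputs of total probability greater than $1/2$ have been found. Put $x$ into $S$ if the runs containing a $bc$-loop carry the larger share of this probability.

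If $x\in D_s$, then by Lemma~\ref{lem:key} the runs of the wrong kind do not extend to accepting runs on $w_x$. So they have probability at most $1/4$, and they carry the smaller share. Hence $S$ is a computable separator of $D_0$ and $D_1$, a contradiction.
\end{proof}

\section{The Degrees of Resolvers}\label{sec:upper}

We now show that $L(D_0,D_1)$ is as hard to resolve as any language in HD-CFL.

\begin{thm}\label{thm:degrees}
For a Turing degree $\mathbf d$, the following are equivalent.
\begin{enumerate}
\item Every language in HD-CFL is recognised by a PDA with a $\mathbf d$-computable resolver.
\item $L(D_0,D_1)$ is recognised by a PDA with a $\mathbf d$-computable resolver.
\item $\mathbf d$ is a PA degree.
\end{enumerate}
\end{thm}

The upper bound is a compactness argument. The obstacle is that a single move may push arbitrarily many symbols, so that the resolver has infinitely many options. We remove it by postponing the choice of these symbols until they are needed.

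It is convenient to describe resolvers by the configurations they reach. A \emph{selection} for a PDA $\aut$ is a map $\sigma$ that assigns to each word a configuration or the symbol $\dagger$, such that
\begin{itemize}
\item $\sigma(\epsilon)=(q_I,\bot)$;
\item if $\sigma(wa)\ne\dagger$, then $\sigma(w)\neq\dagger$ and some move on $a$ leads from $\sigma(w)$ to $\sigma(wa)$;
\item if $w\in L(\aut)$, then $\sigma(w)$ is a configuration with a final state.
\end{itemize}
A resolver $r$ gives a selection: map each prefix $w$ of a word in $L(\aut)$ to the last configuration of $\rho_r(w)$, and map all other nonempty words to $\dagger$. Conversely, a selection $\sigma$ computes a resolver. After reading $w$, and given the letter $a$, this resolver follows the first move from $\sigma(w)$ to $\sigma(wa)$ in length-lexicographic order.

Call a PDA \emph{finitely branching} if, for every configuration and letter, the set of configurations reachable by one move is finite and can be computed.

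\begin{lem}\label{lem:lazy}
Every HD-PDA is equivalent to a finitely branching HD-PDA.
\end{lem}

\begin{proof}
Let $\aut=(Q,\Sigma,\Gamma,q_I,\Delta,F)$ be an HD-PDA. For $X\in\Gamma$, let $R(p,X,a,q)$ be the set of all $\gamma\in\Gamma^*$ such that a move on $a$ leads from state $p$, with the stack consisting of $X$ alone, to $(q,\gamma)$. Let $R(p,\bot,a,q)$ be the set of all $\gamma$ such that a move on $a$ leads from $(p,\bot)$ to $(q,\bot\gamma)$. These sets are regular, because the configurations reachable from a given one in a pushdown system form a regular set~\cite{Buc64}.

Take a nondeterministic finite automaton over $\Gamma$ with a fresh state set $Z$, which reads stack words from the top down. For $y\in Z$, let $\langle y\rangle$ be the set of stack words it accepts from $y$. We choose it so that every $\langle y\rangle$ is nonempty and every nonempty $R(p,X,a,q)$ equals $\langle y\rangle$ for some state $y=y(p,X,a,q)$. Put $\langle X\rangle=\{X\}$ for $X\in\Gamma\cup\{\bot\}$, and extend $\langle\cdot\rangle$ to words by concatenation.

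The new PDA $\aut'$ has the same states, initial state, and final states as $\aut$. Its stack alphabet is $\Gamma\cup Z$, and it has the following transitions.
\begin{enumerate}
\item $(q,y,\epsilon,q,y'X)$, whenever the finite automaton goes from $y$ to $y'$ on $X$.
\item $(q,y,\epsilon,q,\epsilon)$, whenever $y$ is accepting.
\item $(p,X,\epsilon,q,\epsilon)$ for $X\in\Gamma$, whenever $\aut$ has a frame of type $(p,X,q)$ consisting of $\epsilon$-transitions.
\item $(p,X,a,q,y)$ if $X\in\Gamma$, and $(p,\bot,a,q,\bot y)$ if $X=\bot$, whenever $y=y(p,X,a,q)$ is defined.
\end{enumerate}

Only transitions of the first kind increase the stack height without reading a letter. They leave a symbol of $\Gamma$ on top, and the only $\epsilon$-transitions then available pop it. So a sequence of $\epsilon$-transitions raises the stack by at most one, and $\aut'$ is finitely branching.

By induction on runs, if $\aut'$ reaches $(q,\gamma')$ on a word $w$, then $\aut$ reaches $(q,\gamma)$ on $w$ for every $\gamma\in\langle\gamma'\rangle$. Indeed, the first two kinds of transition replace $\langle\gamma'\rangle$ by a subset, and the last two summarise sequences of transitions of $\aut$. As $\langle\gamma'\rangle$ is nonempty, $L(\aut')\subseteq L(\aut)$.

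Conversely, let $\gamma\in\langle\gamma'\rangle$, and consider a move of $\aut$ from $(p,\gamma)$ to $(q,\gamma_1)$. It first removes some symbols of $\gamma$, one at a time, by frames consisting of $\epsilon$-transitions. It then replaces the next symbol $X$ by a word of the appropriate set $R(p',X,a,q)$, keeping $X$ underneath if $X=\bot$. Following a witness for $\gamma\in\langle\gamma'\rangle$, the automaton $\aut'$ exposes these symbols in turn by transitions of the first two kinds. It simulates the frames by transitions of the third kind, and the rest by one of the fourth. This is a move from $(p,\gamma')$ to some $(q,\gamma_1')$ with $\gamma_1\in\langle\gamma_1'\rangle$.

By induction on words, a selection for $\aut$ therefore lifts to $\aut'$, with the same states. Hence $L(\aut')=L(\aut)$, and $\aut'$ is history-deterministic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
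The first item implies the second, since $L(D_0,D_1)$ is in HD-CFL. The second implies the third by Theorems~\ref{thm:main} and~\ref{thm:pa}.

Assume that $\mathbf d$ is a PA degree, and let a language in HD-CFL be given. By Lemma~\ref{lem:lazy}, it is recognised by a finitely branching HD-PDA $\aut$. List all words in length-lexicographic order, and consider the tree of assignments to initial segments of this list that satisfy the three conditions on selections. Membership in $L(\aut)$ is decidable and $\aut$ is finitely branching. So each node has finitely many children, and their list is computable.

The infinite paths of this tree are exactly the selections, and there is at least one. By Theorem~\ref{thm:pa}, $\mathbf d$ computes a selection, and hence a resolver.
\end{proof}

The last sentence of Theorem~\ref{thm:pa} gives the following limit on how hard resolving can be.

\begin{cor}
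Every language in HD-CFL has a PDA with a resolver of low degree. Moreover, for every uncomputable set $B$, it has a PDA with a resolver that does not compute $B$.
\end{cor}

In particular, although resolving a language can be uncomputable, it never requires solving the halting problem.

\section{Pushdown Resolvers}\label{sec:pd}

For a fixed automaton, pushdown resolvers are weaker than computable ones~\cite[Section~10]{GJLZ24}. For languages, the difference disappears. The transducer has one stack and controls another, and two stacks can simulate a Turing machine.

\begin{thm}\label{thm:pd}
$\mathrm{HD}_{\mathrm{pd}}=\mathrm{HD}_{\mathrm{comp}}\subsetneq\text{HD-CFL}$.
\end{thm}

\begin{proof}
Pushdown resolvers are computable, and the inclusion in HD-CFL is strict by Theorem~\ref{thm:main}. It remains to turn a PDA $\aut$ with a computable resolver $r$ into an equivalent PDA with a pushdown resolver.

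By the standard simulation of Turing machines with two stacks~\cite{HU79}, there is a deterministic two-stack machine $\Pi$ that behaves as follows. Suppose it is started with a run $\rho$ of $\aut$ on its first stack and a copy of a letter $a$ on its second, and that $\tau=r(\rho,a)$ is defined. Then it halts with $\rho\tau$ on its first stack, an empty second stack, and $\tau$ stored in its state. Let $\Theta$ be the alphabet of the second stack, chosen disjoint from $\Gamma\cup\{\bot\}$.

Let $\aut^+$ be $\aut$ with the stack alphabet $\Gamma\cup\Theta$ and with the additional \emph{scratch transitions}
\[
(q,X,\epsilon,q,XY),\qquad(q,Y,\epsilon,q,\epsilon),\qquad(q,X,\epsilon,q,X)
\]
for all $q\in Q$, $X\in\Gamma\cup\Theta\cup\{\bot\}$, and $Y\in\Theta$. An original transition is enabled only when no symbol of $\Theta$ is on the stack. Removing the scratch transitions from a run of $\aut^+$ thus gives a run of $\aut$ with the same input and the same last state. Hence $L(\aut^+)=L(\aut)$.

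The transducer uses its own stack as the first stack of $\Pi$. The symbols of $\Theta$ on the stack of $\aut^+$ serve as the second, which is empty exactly when the top symbol of $\aut^+$ is not in $\Theta$.

One step of $\Pi$ is simulated as follows. The state of the transducer holds the state of $\Pi$ and the top of the first stack. Its output may also depend on the top symbol of $\aut^+$. So it can output the scratch transition that performs the operation of $\Pi$ on the second stack. It then reads this transition, which tells it what that top symbol was. It updates the state and first stack of $\Pi$ accordingly, and uses an $\epsilon$-transition to copy the new top of its own stack into its state.

The transducer works in cycles. A cycle starts with the original transitions taken so far, say $\rho$, on the first stack, and with the second stack empty. Given the next letter $a$, the transducer outputs the scratch transition that pushes the copy of $a$. It simulates $\Pi$ until it halts, outputs $r(\rho,a)$, and starts the next cycle.

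On a word $w\in L(\aut)$, every cycle terminates. The induced run is $\rho_r(w)$ with finitely many scratch transitions inserted before each of its transitions, so it is accepting.
\end{proof}

By Theorem~\ref{thm:pd}, the languages of Corollary~\ref{cor:time} have pushdown resolvers. Thus no computable function bounds the time that pushdown resolvers need, even when the automaton may be chosen freely.

\section{Resolvers for Deterministic Languages}\label{sec:dcfl}

An HD-PDA with a regular resolver can be determinised, by storing the states of the second DFA on the stack and taking the product with the first; compare~\cite[Section~10]{GJLZ24}. We show that the converse fails.

\begin{thm}\label{thm:dcfl}
There is an HD-PDA that recognises a language in DCFL and has no regular resolver.
\end{thm}

A \emph{round} is a word $b^y\$a^x\#$ with $x,y\in\nats$. For a sequence $w$ of $n\ge0$ rounds with parameters $(y_1,x_1),\dots,(y_n,x_n)$, put
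\[
H(w)=\sum_{i=1}^n\bigl(1+\max\{0,x_i-y_i\}\bigr),
\qquad
e(w)=[\,x_i=y_i\text{ for all }i\,].
\]
The language is
\[
K=\{\,wz^\ell\mid w\text{ is a sequence of rounds and }\ell\le2H(w)+e(w)\,\}.
\]

A DPDA recognises $K$ by maintaining a pair $(V,g)$, initially $(0,1)$, with $V$ on the stack and the bit $g$ in its state. In a round, it pushes $y$ auxiliary symbols and cancels them against the letters $a$. It adds two to $V$ for every surplus $a$, discards the uncancelled symbols, and adds two more to $V$. The effect is
\begin{equation}\label{eq:safe}
(V,g)\;\longmapsto\;\bigl(V+2+2\max\{0,x-y\},\;g\cdot[x=y]\bigr).
\end{equation}
After the last round it accepts $z^\ell$ if $\ell\le V+g$. We call this behaviour, started from any pair $(V,g)$, the \emph{safe mode}.

Our automaton $\aut_K$ starts in a different, \emph{speculative mode}. There it maintains a pair $(A,B)$, initially $(0,0)$, and between rounds it accepts $z^\ell$ if $\ell\le A+B+1$. On a round $b^y\$a^x\#$, it computes
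\[
A'=A+1,\qquad B'=B-y+x+1.
\]
Its only nondeterministic choice is made on the letter $\#$, where it has four options:
\begin{enumerate}[(a)]
\item stay speculative with $(A',B')$, allowed if $y=B$;
\item enter the safe mode with $(2A',0)$;
\item enter the safe mode with $(2B',0)$, allowed if $B'\ge0$;
\item enter the safe mode with $(A'+B',1)$, allowed if $y\ne B$ and $B'\ge0$.
\end{enumerate}

To implement this, $\aut_K$ stores $(A,B)$ as $\bot X^AY^B$, with a separate symbol for negative values of $B$. Each $b$ decrements $B$. On $\$$, the automaton sees whether $y=B$. If so, the block of symbols $X$ is exposed and it pushes another $X$. Otherwise, it records the missing $X$ in its state. It then increments $B$ once, and once more for each $a$.

To enter the safe mode, it pushes a marker that records the chosen option and whether an $X$ is missing. The stack below the marker is left untouched until the letters $z$ are read. At that point, the marker determines how many letters each symbol pays for.

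\begin{lem}\label{lem:K}
The PDA $\aut_K$ recognises $K$ and is history-deterministic.
\end{lem}

\begin{proof}
Let $H$ and $e$ refer to the rounds read so far, and let $H'$ and $e'$ be their values after one more round. We claim that, between rounds, every run satisfies the following.
\begin{itemize}
\item In the speculative mode, $A\le H$ and $B\le H$, and $A=B=H$ implies $e=1$.
\item In the safe mode, $V\le2H$ and $V+g\le2H+e$.
\end{itemize}
The first invariant holds initially. If it holds before a round, then $A'\le H'$ and $B'\le H'$. Suppose that $A'=B'=H'$. From $A'=H'$ we get $A=H$ and $x\le y$, and then $B'=H'$ gives $B=H$ and $x=y$. So $e'=e=1$. This proves the first invariant for $(A',B')$. It also gives $A'+B'+1\le2H'+e'$, so options (b), (c), and (d) establish the second invariant.

The update~\eqref{eq:safe} preserves the second invariant, because $V$ and $2H$ grow by the same amount, and the new bit is $1$ only if $g=1$ and $e'=e$. In both modes, the accepted values of $\ell$ are at most $2H+e$. Hence $L(\aut_K)\subseteq K$.

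The resolver keeps the run \emph{exact}: either speculative with $A=B=H$, and hence $e=1$, or safe with $(V,g)=(2H,e)$. The run is exact initially, and~\eqref{eq:safe} preserves exactness. After a round started in the speculative mode, we have $H'=\max\{A',B'\}$.
\begin{itemize}
\item If $x<y$, the resolver takes option (b).
\item If $x>y$, it takes option (c).
\item If $x=y$, then $A'=B'=H'$ and $e'=1$. It takes whichever of (a) and (d) is allowed.
\end{itemize}
In each case the run stays exact. An exact run accepts all $\ell\le2H+e$.
\end{proof}

\begin{lem}\label{lem:noreg}
The PDA $\aut_K$ has no regular resolver.
\end{lem}

\begin{proof}
Let $h_m$ be the sequence of the rounds $b^i\$a^i\#$ for $i=0,\dots,m-1$. Then $H(h_m)=m$ and $e(h_m)=1$.

We first show by induction that, after $h_m$, every resolver is in the speculative mode with the pair $(m,m)$. This holds for $m=0$. In the round leading from $h_m$ to $h_{m+1}$ we have $y=B$, so option (d) is not allowed. Options (b) and (c) lead to $(V,g)=(2m+2,0)$, from which the word $h_{m+1}z^{2m+3}\in K$ is not accepted. So the resolver takes option (a).

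Now suppose that the resolver is regular. Let $m\ge1$ bound the number of states of both its DFA, and let $p=m!$. Consider the inputs $h_m\,b^m\$a^x\#$. Every $a$ of the last round is read by the same transition, which pushes one $Y$. For $x\ge m$, the states of both DFA before the last $\#$ are therefore periodic in $x$ with period $p$. For $x=m$ the resolver takes option (a), so it also does for $x=m+p$. It is then speculative with
\[
(A,B)=(m+1,\;m+p+1),\qquad\text{while}\qquad H=m+p+1.
\]

Continue with the round $b^{m+p+1}\$\#$. This gives $A'=m+2$, $B'=1$, and $H'=m+p+2$. Whichever option is taken, at most $2m+4$ letters $z$ can be accepted. But $K$ allows $2H'>2m+4$ of them, a contradiction.
\end{proof}

Lemmas~\ref{lem:K} and~\ref{lem:noreg} prove Theorem~\ref{thm:dcfl}.

\section{Conclusion}\label{sec:conc}

History-determinism for context-free languages is strictly more permissive than effective online resolution. Some languages in HD-CFL have no computable resolver in any automaton, and the PA degrees measure exactly what the class requires. The languages that can be resolved effectively form a robust subclass, which is already captured by pushdown transducers. Even for a deterministic language, a given automaton may need more than finite memory and regular tests on its stack.

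We have not been able to answer the following questions.
\begin{itemize}
\item The upper bound of Theorem~\ref{thm:degrees} applies to every finitely branching HD-PDA, but in general it changes the automaton. Which degrees suffice to resolve every HD-PDA as it is given?
\item The resolver of Lemma~\ref{lem:K} is computable. Does every HD-PDA for a language in DCFL have a computable resolver?
\item If a language and its complement are both in HD-CFL, is the language in DCFL? For $\omega$-regular automata, HD automata for a language and its complement combine into a small deterministic one~\cite{BKKS13}. Theorem~\ref{thm:dcfl} shows that, for PDA, one cannot always obtain the deterministic automaton by equipping a prescribed one of the two with a regular resolver.
\end{itemize}

\begin{thebibliography}{ACMP18}

\bibitem[ABK22]{ABK22}
S.~Almagor, U.~Boker, and O.~Kupferman.
What's decidable about weighted automata?
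\emph{Information and Computation}, 282:104651, 2022.

\bibitem[ACMP18]{ACMP18}
S.~Almagor, M.~Cadilhac, F.~Mazowiecki, and G.~A. P\'erez.
Weak cost register automata are still powerful.
arXiv:1804.06336, 2018.

\bibitem[BKKS13]{BKKS13}
U.~Boker, D.~Kuperberg, O.~Kupferman, and M.~Skrzypczak.
Nondeterminism in the presence of a diverse or unknown future.
In \emph{ICALP}, 2013.

\bibitem[B\"uc64]{Buc64}
J.~R. B\"uchi.
Regular canonical systems.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 6:91--111, 1964.

\bibitem[Col09]{Col09}
T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP}, 2009.

\bibitem[DDS10]{DDS10}
D.~E. Diamondstone, D.~D. Dzhafarov, and R.~I. Soare.
$\Pi^0_1$ classes, Peano arithmetic, randomness, and computable domination.
\emph{Notre Dame Journal of Formal Logic}, 51(1), 2010.

\bibitem[GJLZ24]{GJLZ24}
S.~Guha, I.~Jecker, K.~Lehtinen, and M.~Zimmermann.
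A bit of nondeterminism makes pushdown automata expressive and succinct.
\emph{Logical Methods in Computer Science}, 20(1:3), 2024. arXiv:2105.02611.

\bibitem[HP06]{HP06}
T.~A. Henzinger and N.~Piterman.
Solving games without determinization.
In \emph{CSL}, 2006.

\bibitem[HPT25]{HPT25}
T.~A. Henzinger, K.~Prakash, and K.~S. Thejaswini.
Resolving nondeterminism with randomness.
arXiv:2502.12872, 2025.

\bibitem[HU79]{HU79}
J.~E. Hopcroft and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem[JS72]{JS72}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem[Kro94]{Kro94}
D.~Krob.
The equality problem for rational series with multiplicities in the tropical semiring is undecidable.
\emph{International Journal of Algebra and Computation}, 4(3):405--425, 1994.

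\bibitem[LZ22]{LZ22}
K.~Lehtinen and M.~Zimmermann.
Good-for-games $\omega$-pushdown automata.
\emph{Logical Methods in Computer Science}, 18(1:3), 2022. arXiv:2001.04392.

\bibitem[Mau69]{Mau69}
H.~A. Maurer.
A direct proof of the inherent ambiguity of a simple context-free language.
\emph{Journal of the ACM}, 16(2):256--260, 1969.

\bibitem[Min67]{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[Ogd68]{Ogd68}
W.~Ogden.
A helpful result for proving inherent ambiguity.
\emph{Mathematical Systems Theory}, 2(3):191--194, 1968.

\bibitem[PT23]{PT23}
K.~Prakash and K.~S. Thejaswini.
On history-deterministic one-counter nets.
In \emph{FoSSaCS}, 2023. arXiv:2210.10084.

\end{thebibliography}

\end{document}
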